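# Determinant Formula and Multiphoton Cutoff for Stimulated Bremsstrahlung in a Multifrequency Electromagnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract**—We consider stimulated bremsstrahlung emission and absorption (SBEA) by a relativistic electron scattered on a nucleus in $N$ copropagating circularly polarized waves. The multiphoton functions of this process have been known as $N(N-1)/2$-fold series of products of Bessel functions. We prove that, for arbitrary intensities, frequencies, and helicities, they equal determinants of order $N$ whose entries are one-dimensional contour integrals. In the interference range the order drops to $N-1$. Three such determinants give the complete Born cross section. Neighboring multiphoton functions obey a quadratic identity whose coefficients do not depend on the intensities. The saddle-point problem is also solved for every $N$: a set of photon numbers is classically allowed if and only if one explicit polynomial is nonnegative on the real axis. The allowed sets form a convex region. Outside it the probability is exponentially small, and inside it the asymptotic amplitude is expressed through the zeros of the polynomial.

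## 1. INTRODUCTION

The theory of SBEA in a monochromatic wave goes back to Bunkin and Fedorov [1] and, for relativistic electrons, to Denisov and Fedorov [2]. Two waves were treated in [3, 4]. Roshchupkin and Voroshilo [5] obtained the Born probability for any number $N$ of copropagating circularly polarized waves, and distinguished the Bunkin–Fedorov and interference ranges of scattering. Their result is expressed through a function $I_{n_1\dots n_N}$, given as an $N(N-1)/2$-fold series of products of $N(N+1)/2$ Bessel functions. When the waves interfere strongly, the magnitude of this function and the range of photon numbers were only estimated.

Related interference effects have since been studied in two pulsed waves [6]. Generalized Bessel functions with a single index have been analyzed by saddle-point, recursive, and algebraic methods [7–9]. To our knowledge, the $N$-wave function has not been summed, and its cutoff and asymptotics are not known for general $N$.

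Here we solve these three problems. As in [5], the waves are treated exactly and the nucleus in the first Born approximation. The key observation is that the interference parameters have the form $\eta_k\eta_j/(\nu_k-\nu_j)$, as do the couplings of the Gaudin magnet.

Several tools are borrowed. The change of variables in Section 3 is Sklyanin's separation of variables for that magnet [10]. The reduction of a multiple hypergeometric integral to a Wronskian is known from Iwasaki and Kita [11] and, in the confluent case, Kimura [12]; these are the closest mathematical results. Our quadratic identity is the Hirota–Miwa equation [13], and the Hessian is treated by Hermite's method of Bezout forms [14]. What is new is that the SBEA functions have this structure, together with its consequences.

In Section 2, we reduce the amplitude to three Fourier coefficients. In Section 3, we evaluate them as determinants, which is our main result (18), and derive the quadratic identity (21).

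In Section 4, we obtain the cross section, the cutoff criterion (25), and the asymptotic formula (29).

Sections 5 and 6 apply these results to the two kinematic ranges.

## 2. THE SCATTERING AMPLITUDE

We set $\hbar=c=1$, direct the waves along the $z$-axis, and write transverse vectors as complex numbers. The potential is

$$eA=m\sum_{k=1}^N\zeta_k,\qquad \zeta_k=\eta_ke^{i\theta_k},\qquad \theta_k=\nu_k(t-z)+\vartheta_k,\qquad \nu_k=\delta_k\omega_k. \tag{1}$$

Here $\eta_k>0$ are the invariant intensity parameters, $\delta_k=\pm1$ specify the helicities, and $\vartheta_k$ are constant phases. The signed frequencies $\nu_k$ are distinct and nonzero.

Let $\kappa=E-p_z$, and let $\pi_\perp=p_\perp-eA$ be the transverse kinetic momentum. In the light-front spin basis [15], the Volkov functions [16] are

$$\psi=\frac{(\kappa+\boldsymbol\alpha\cdot\boldsymbol\pi_\perp+m\beta)\chi}{\sqrt{2\tilde E\kappa}}\,e^{iS},\qquad S=-p\cdot x-\int\frac{|\pi_\perp|^2-|p_\perp|^2}{2\kappa}\,d(t-z). \tag{2}$$

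The constant unit spinor $\chi$ satisfies $\alpha_z\chi=-\chi$ and $\Sigma_z\chi=\pm\chi$. The instantaneous energy and its mean, the quasienergy, are

$$E(\theta)=\frac{\kappa^2+m^2+|\pi_\perp|^2}{2\kappa},\qquad \tilde E=\frac{\kappa^2+m_*^2+|p_\perp|^2}{2\kappa},\qquad m_*^2=m^2\Big(1+\sum_{k=1}^N\eta_k^2\Big). \tag{3}$$

For a transition $i\to f$, define

$$w=p_{f\perp}-p_{i\perp},\quad q_z=\kappa_i-\kappa_f,\quad g=\frac{p_{f\perp}}{\kappa_f}-\frac{p_{i\perp}}{\kappa_i},\quad \Lambda=\frac{m^2q_z}{\kappa_i\kappa_f}, \tag{4}$$

and $\mathbf q^2=|w|^2+q_z^2$. We exclude the case $q_z=0$, which has measure zero. The vector $g$ can be treated as one more wave, of zero frequency:

$$\nu_0=0,\qquad \zeta_0=\eta_0e^{i\theta_0}=-\frac{mg}{\Lambda},\qquad \zeta=\sum_{k=0}^N\zeta_k. \tag{5}$$

Substitution gives

$$\pi_{i,f\perp}=-m\zeta-\frac{\kappa_{i,f}\,w}{q_z},\qquad E_f(\theta)-E_i(\theta)=\frac\Lambda2\Big(1+|\zeta|^2-\frac{\kappa_i\kappa_f\,\mathbf q^2}{m^2q_z^2}\Big). \tag{6}$$

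Integrating the oscillating part of the second expression over $t-z$, we find $S_i-S_f=(\tilde p_f-\tilde p_i)\cdot x+\Phi$ up to a constant. Here $\tilde p$ is the quasimomentum and

$$\Phi(\theta)=\sum_{0\le k<j\le N}\alpha_{kj}\sin(\theta_k-\theta_j),\qquad \alpha_{kj}=\frac{\Lambda\eta_k\eta_j}{\nu_k-\nu_j}. \tag{7}$$

For $k,j\ge1$, the $\alpha_{kj}$ are the interference parameters of [5]. The remaining ones are the Bunkin–Fedorov parameters:

$$|\alpha_{0k}|=\gamma_k=m\eta_k|g|/\omega_k. \tag{8}$$

Denote by $I$, $I^+$, and $I^-$ the Fourier coefficients of $e^{i\Phi}$, $\zeta e^{i\Phi}$, and $\bar\zeta e^{i\Phi}$ with respect to $\theta_1,\dots,\theta_N$, taken at $l_k=\delta_kn_k$. Expanding each sine in (7) in Bessel functions turns $I$ into the series (17)–(19) of [5].

The Born amplitude for emitting $n_k$ photons into the $k$th wave is

$$S^{(n)}_{fi}=\frac{4\pi^2iZe^2\,e^{il\cdot\vartheta}}{\mathbf q^2\sqrt{\tilde E_i\tilde E_f\kappa_i\kappa_f}}\;T\;\delta\Big(\tilde E_f-\tilde E_i+\sum_kn_k\omega_k\Big). \tag{9}$$

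By (2), $T$ is the Fourier coefficient of

$$e^{i\Phi}\,\chi_f^\dagger\big[\kappa_i\kappa_f+m^2+\boldsymbol\pi_{f\perp}\!\cdot\boldsymbol\pi_{i\perp}+i\Sigma_z(\boldsymbol\pi_{f\perp}\times\boldsymbol\pi_{i\perp})_z+m(\boldsymbol\alpha\cdot\mathbf w)\beta\big]\chi_i .$$

The last term flips $\Sigma_z$ and gives $|T|=m|w||I|$. The other terms preserve $\Sigma_z$. They equal $\kappa_i\kappa_f+m^2+\bar\pi_{f\perp}\pi_{i\perp}$ for $\Sigma_z=+1$, and its complex conjugate for $\Sigma_z=-1$.

The term with $|\zeta|^2$ is removed by the usual integration by parts. Since $E_f(\theta)-E_i(\theta)=\tilde E_f-\tilde E_i+\nu\cdot\nabla\Phi$, the Fourier coefficient of $[E_f(\theta)-E_i(\theta)]e^{i\Phi}$ is $(\tilde E_f-\tilde E_i+\nu\cdot l)I$. This vanishes on the support of the delta function. By (6), we may therefore replace $m^2(1+|\zeta|^2)$ with $\kappa_i\kappa_f\mathbf q^2/q_z^2$. The amplitudes without spin flip become

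$$T_\pm=2\kappa_i\kappa_f\frac{\mathbf q^2}{q_z^2}\,I+\frac m{q_z}\big(\kappa_{f,i}\,\bar w\,I^++\kappa_{i,f}\,w\,I^-\big), \tag{10}$$

where the first subscript of each pair belongs to $T_+$.

## 3. DETERMINANT FORM OF THE MULTIPHOTON FUNCTIONS

Consider any system of $M+1$ waves, labeled $0,\dots,M$, with distinct real $\nu_k$, positive $\eta_k$, and a phase of the form (7). Let brackets denote the average over all $M+1$ angles, and put

$$\mathcal J_l=\langle e^{i\Phi-il\cdot\theta}\rangle,\qquad \mathcal J_l^+=\langle\zeta e^{i\Phi-il\cdot\theta}\rangle,\qquad \mathcal J_l^-=\langle\bar\zeta e^{i\Phi-il\cdot\theta}\rangle. \tag{11}$$

A common shift of the angles leaves $\Phi$ unchanged. Hence these functions vanish unless $s=\sum_{k=0}^Ml_k$ equals $0$, $1$, and $-1$, respectively. The substitution $\theta\to-\theta$ shows that they are real. Complex conjugation then gives $\mathcal J^-_l(\Lambda)=\mathcal J^+_{-l}(-\Lambda)$, so it suffices to treat $s=0$ and $s=1$.

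For $g\ne0$, we take $M=N$ and have

$$I=e^{il_0\theta_0}\mathcal J_l,\qquad I^\pm=e^{il_0\theta_0}\mathcal J^\pm_l,\qquad l_0=s-\sum_{k=1}^N\delta_kn_k. \tag{12}$$

For $g=0$, the auxiliary wave is absent. Then $I$ and $I^\pm$ coincide with (11) for the $N$ physical waves, so $M=N-1$.

Since $\bar\zeta_j=\eta_j^2/\zeta_j$, the integrand in (11) is

$$f=\zeta^s\prod_k\Big(\frac{\eta_k}{\zeta_k}\Big)^{l_k}e^{i\Phi},\qquad i\Phi=-\frac\Lambda2\sum_j\frac{\eta_j^2}{\zeta_j}\sum_{k\ne j}\frac{\zeta_k}{\nu_j-\nu_k}. \tag{13}$$

It depends only on the ratios $x_k=\zeta_k/\zeta_0$, $k=1,\dots,M$, and is holomorphic when they are all nonzero. The average is the integral of the closed form $f\prod_k dx_k/(2\pi ix_k)$ over a product of circles about the origin.

We introduce new variables $u_1,\dots,u_M$ as the zeros of

$$L(\lambda)=\sum_{k=0}^M\frac{\zeta_k}{\lambda-\nu_k}=\zeta\,\frac{Q(\lambda)}{R(\lambda)},\qquad Q=\prod_{a=1}^M(\lambda-u_a),\qquad R=\prod_{k=0}^M(\lambda-\nu_k). \tag{14}$$

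Taking residues gives $\zeta_k=\zeta\prod_a(u_a-\nu_k)/R_k$, where $R_k=\prod_{j\ne k}(\nu_j-\nu_k)$. The logarithmic derivative of $(\lambda-\nu_j)L(\lambda)$ at $\lambda=\nu_j$ gives

$$\frac1{\zeta_j}\sum_{k\ne j}\frac{\zeta_k}{\nu_j-\nu_k}=\sum_a\frac1{\nu_j-u_a}-\sum_{k\ne j}\frac1{\nu_j-\nu_k}. \tag{15}$$

Thus the phase is a sum of terms that each contain a single $u_a$. Define

$$\begin{aligned}W_l(u)&=\prod_{k=0}^M(u-\nu_k)^{-l_k}\,\exp\Big(\frac\Lambda2\sum_{k=0}^M\frac{\eta_k^2}{u-\nu_k}\Big),\\ C_l&=\prod_{k=0}^M(\eta_kR_k)^{l_k}\,\exp\Big(\frac\Lambda2\sum_{k<j}\frac{\eta_k^2-\eta_j^2}{\nu_k-\nu_j}\Big).\end{aligned} \tag{16}$$

The powers of $\zeta$ in (13) cancel because $\sum l_k=s$, and we obtain

$$f=C_l\prod_{a=1}^MW_l(u_a),\qquad \frac{dx_k}{x_k}=\sum_a\Big(\frac1{u_a-\nu_k}-\frac1{u_a-\nu_0}\Big)du_a. \tag{17}$$

It remains to identify the contour. Let each $u_a$ run counterclockwise around a small circle centered at $\nu_a$. We have $x_k=(u_k-\nu_k)h_k(u)$, where $h_k$ is holomorphic and nonzero on the product of the closed disks. Replace each argument $u_a$ of $h_k$ by $\nu_a+t(u_a-\nu_a)$, and let $t$ decrease from 1 to 0. This deforms the image of the contour into a product of positively oriented circles in the $x_k$, and no $x_k$ vanishes along the way. By Stokes' theorem, the new contour gives the original integral.

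The $a$th row of the Jacobian in (17) depends only on $u_a$, so the integrations can be done row by row. *For all values of the parameters and all integer $l$ with $\sum l_k=0$,*

$$\boxed{\;\mathcal J_l=C_l\,\det_{1\le a,k\le M}\left[\oint_{\nu_a}\frac{du}{2\pi i}\,\frac{(\nu_k-\nu_0)\,W_l(u)}{(u-\nu_k)(u-\nu_0)}\right].\;} \tag{18}$$

*For $\sum l_k=1$, the same expression gives $\mathcal J_l^+$.*

Let $\Delta$ denote the Vandermonde product. Cauchy's determinant formula gives the equivalent form

$$\mathcal J_l=(-1)^{M(M-1)/2}\,\Delta(\nu)\,C_l\oint\!\cdots\!\oint\Delta(u)\prod_{a=1}^M\frac{W_l(u_a)\,du_a}{2\pi i\,R(u_a)}. \tag{19}$$

Each entry of (18) is a single series. Near $\nu_a$, write its integrand as $v^{-l_a-1}e^{\Lambda\eta_a^2/2v}\sum_{r\ge0}c_rv^r$, with $v=u-\nu_a$. The entry is then

$$\sum_{r\ge\max(0,-l_a)}\frac{(\Lambda\eta_a^2/2)^r}{r!}\,c_{r+l_a}. \tag{20}$$

The $c_r$ obey a linear recurrence of fixed length, because their generating function has a rational logarithmic derivative. Thus $M^2$ single series replace the multiple series of [5].

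As a check, take $M=1$ and substitute $(u-\nu_1)/(u-\nu_0)=-(\eta_1/\eta_0)t$. Formula (18) becomes the standard contour integral for $J_{l_1}\big(\Lambda\eta_0\eta_1/(\nu_1-\nu_0)\big)$.

We next derive a relation between neighboring functions. Take four distinct labels $i,j,k,r$ and a vector $l$ with $\sum l_k=-2$. Write $[ij]=\mathcal J_{l+e_i+e_j}$, where $e_i$ are unit vectors, and put $l'=l+e_i+e_j+e_k+e_r$. Then

$$W_{l+e_k+e_r}=(u-\nu_i)(u-\nu_j)W_{l'},\qquad (y-x)\Delta(u)\prod_a(u_a-x)(u_a-y)=\Delta(u_1,\dots,u_M,x,y).$$

By (19), $(\nu_j-\nu_i)[kr]/C_{l+e_k+e_r}$ is therefore a fixed multiple of a determinant $D_{ij}$ of order $M+2$. Its first $M$ rows are the moments $\oint_{\nu_a}u^bW_{l'}\,du/R$, $b=0,\dots,M+1$. Its last two rows are the powers of $\nu_i$ and $\nu_j$.

Determinants that share all but two rows obey the Plücker relation $D_{ij}D_{kr}-D_{ik}D_{jr}+D_{ir}D_{jk}=0$. The product of the factors $C$ is the same in all three terms. Hence

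$$(\nu_i-\nu_j)(\nu_k-\nu_r)[ij][kr]-(\nu_i-\nu_k)(\nu_j-\nu_r)[ik][jr]+(\nu_i-\nu_r)(\nu_j-\nu_k)[ir][jk]=0. \tag{21}$$

## 4. THE PROBABILITY OF SBEA AND THE MULTIPHOTON CUTOFF

For the normalization (2), the final states are counted by $d^3\tilde p_f/(2\pi)^3$, and the incident flux is $|\tilde{\mathbf p}_i|/\tilde E_i$. We use $d^3\tilde p_f/\tilde E_f=d\kappa_f\,d^2p_{f\perp}/\kappa_f$. By (3), the argument of the delta function is linear in $|p_{f\perp}|^2$, so this variable can be integrated out at any intensity. For unpolarized electrons,

$$\frac{d\sigma^{(n)}}{d\kappa_f\,d\varphi_f}=\frac{Z^2e^4}{|\tilde{\mathbf p}_i|\,\mathbf q^4}\,H,\qquad H=\frac{|T_+|^2+|T_-|^2+2m^2|w|^2|I|^2}{2\kappa_i\kappa_f}. \tag{22}$$

Here $\varphi_f$ is the azimuth of $p_{f\perp}$, and

$$|p_{f\perp}|^2=2\kappa_f\Big(\tilde E_i-\sum_kn_k\omega_k\Big)-\kappa_f^2-m_*^2\ \ge0. \tag{23}$$

Equations (10), (12), (18), and (22) express the cross section through three determinants.

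If the frequencies are rationally independent, the partial cross sections add. Otherwise, amplitudes (9) with equal $\sum n_k\omega_k$ add coherently, and the sum of (22) gives the average over the phases $\vartheta_k$. This also covers elliptical polarization, since an elliptical wave is a pair of circular waves with $\nu=\pm\omega$.

We now determine which photon numbers are important. Since $\mathcal J^\pm_l=\sum_k\eta_k\mathcal J_{l\mp e_k}$, it is enough to study $\mathcal J_l$. We call $l$ classically allowed if the saddle-point equations $\nabla\Phi(\theta)=l$ have a real solution. For real $\theta$ and $\lambda$, partial fractions give

$$|L(\lambda)|^2=\sum_{k=0}^M\Big[\frac{\eta_k^2}{(\lambda-\nu_k)^2}+\frac2\Lambda\,\frac{\partial\Phi/\partial\theta_k}{\lambda-\nu_k}\Big]. \tag{24}$$

Hence an allowed $l$ must satisfy

$$F(\lambda)\equiv\sum_{k=0}^M\Big[\frac{\eta_k^2}{(\lambda-\nu_k)^2}+\frac2\Lambda\,\frac{l_k}{\lambda-\nu_k}\Big]=\frac{P(\lambda)}{R(\lambda)^2}\ \ge0\quad\text{for all real }\lambda. \tag{25}$$

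The polynomial $P$ has degree at most $2M$. Its coefficient of $\lambda^{2M}$ is $\Gamma=\sum\eta_k^2+2\,\nu\cdot l/\Lambda$.

Conversely, suppose that (25) holds. A nonnegative polynomial can be written on the real axis as $|B(\lambda)|^2$, here with $\deg B\le M$. Define $\zeta_k$ as the residues of $L=B/R$. Comparing double poles in $|L|^2=F$ gives $|\zeta_k|=\eta_k$. Comparing simple poles with (24) then gives $\nabla\Phi=l$.

*Thus $l$ is allowed if and only if $P\ge0$ on the real axis, and the real saddle points correspond to the factorizations $P=|B|^2$.* The allowed region is convex, because (25) is a family of linear inequalities in $l$. It is compact, because it is the range of $\nabla\Phi$.

Suppose that $l$ is forbidden, so that $F(\lambda)<0$ at some real $\lambda$. Put

$$y_k=\frac{\operatorname{sgn}\Lambda}{\lambda-\nu_k},\qquad D=\tfrac12|\Lambda F(\lambda)|,\qquad Y=\max_{k,j}|y_k-y_j|,\qquad X=\sum_{k<j}|\alpha_{kj}|\,|y_k-y_j|^3.$$

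By (24), $y\cdot(l-\nabla\Phi)\le-D$ for all real $\theta$. Shift the contour in (11) by $\theta\to\theta+ity$, with $0<t\le1/Y$. Then

$$\operatorname{Im}\Phi=\sum_{k<j}\alpha_{kj}\cos(\theta_k-\theta_j)\sinh t(y_k-y_j).$$

Since $\sinh x-x\le x^3/5$ on $[0,1]$, the modulus of the integrand is at most $\exp(-tD+t^3X/5)$. Choosing $t=\min(1/Y,\sqrt{D/X})$ gives

$$|\mathcal J_l|\le\exp\Big[-\tfrac45D\,\min\big(1/Y,\sqrt{D/X}\big)\Big]. \tag{26}$$

At fixed $l/\Lambda$, both $D$ and $X$ are proportional to $|\Lambda|$, so the decay is exponential.

Now let $l$ be allowed. Suppose that $\Gamma>0$ and that $P$ has simple zeros $v_a,\bar v_a$, with $\operatorname{Im}v_a>0$ and $a=1,\dots,M$. This excludes only an algebraic set of measure zero. Indeed, for large $l$ the polynomial $P$ is dominated by $R$ times an arbitrary polynomial of degree $M-1$, so its discriminant does not vanish identically.

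Up to a common shift of the angles, there are exactly $2^M$ real saddle points. They are obtained by choosing $u_a=v_a$ ($\epsilon_a=1$) or $u_a=\bar v_a$ ($\epsilon_a=-1$) in (14), with $|\zeta|^2=\Gamma$.

To find their Hessians, let a star denote conjugation of the coefficients of a polynomial, and put $G_a(x)=\prod_{b<a}(x-\bar u_b)\prod_{b>a}(x-u_b)$. Exchanging one factor at a time gives

$$Q(x)Q^*(y)-Q^*(x)Q(y)=2i(x-y)\sum_a\operatorname{Im}u_a\;G_a(x)G_a^*(y).$$

For $k\ne j$, we have $\partial_k\partial_j\Phi=\Lambda\operatorname{Im}(\zeta_k\bar\zeta_j)/(\nu_k-\nu_j)$, where $\zeta_k=\zeta Q(\nu_k)/R'(\nu_k)$. Therefore

$$\partial_k\partial_j\Phi=\Lambda\Gamma\sum_a\operatorname{Im}u_a\;V_{ka}\bar V_{ja},\qquad V_{ka}=\frac{G_a(\nu_k)}{R'(\nu_k)}. \tag{27}$$

This also holds for $k=j$, since both sides have zero row sums. On the right this follows from $\sum_kV_{ka}=0$, which holds because $\deg G_a=M-1$.

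Fix $\theta_0$ and restrict (27) to $k,j\ge1$. The matrix $G_a(\bar u_b)$ is triangular. Dividing its determinant by $\Delta(\bar u)$ shows that the coefficient matrix of the $G_a$ has determinant $\prod_{a<b}(\bar u_a-u_b)$. It follows that $|\det V|=\prod_{a<b}|\bar u_a-u_b|/|\Delta(\nu)|\ne0$. The determinant and signature of the Hessian are thus

$$\det\Phi''=\frac{(\Lambda\Gamma)^M}{\Delta(\nu)^2}\prod_a\operatorname{Im}u_a\prod_{a<b}|\bar u_a-u_b|^2,\qquad \operatorname{sig}\Phi''=\operatorname{sgn}\Lambda\sum_a\epsilon_a. \tag{28}$$

At a saddle point, the integrand (17) has unit modulus and equals $\operatorname{sgn}C_l\,\exp[i\sum_a\epsilon_a\arg W_l(v_a)]$. The stationary-phase theorem for nondegenerate critical points [17] now yields

$$\mathcal J_l=\frac{\operatorname{sgn}C_l\;|\Delta(\nu)|}{(2\pi|\Lambda|\Gamma)^{M/2}\prod_a\sqrt{\operatorname{Im}v_a}}\sum_{\epsilon}\frac{\exp\big(i\sum_a\epsilon_a\phi_a\big)}{\prod_{a<b}|\bar u_a-u_b|}+O\big(|\Lambda|^{-M/2-1}\big), \tag{29}$$

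where $\phi_a=\arg W_l(v_a)+\frac\pi4\operatorname{sgn}\Lambda$. The limit is $|\Lambda|\to\infty$ at fixed $\eta_k$ and $\nu_k$. The error is uniform for $l/\Lambda$ in any compact set on which the stated conditions on $P$ hold. Since $\Phi$ depends only on the ratios $\Lambda/\nu_k$, this is equivalent to the low-frequency limit at fixed $\eta_k$ and electron momenta.

The smoothed line strength follows from Parseval's identity:

$$\sum_l\mathcal J_l^2\,e^{il\cdot y/\Lambda}=\big\langle e^{i[\Phi(\theta+y/\Lambda)-\Phi(\theta)]}\big\rangle\ \to\ \big\langle e^{iy\cdot\nabla\Phi/\Lambda}\big\rangle.$$

Thus $l/\Lambda$, weighted by $\mathcal J_l^2$, converges in distribution to $\nabla\Phi/\Lambda$ with uniformly distributed angles. Changing variables with (28), we obtain the corresponding density per channel:

$$\rho(l)=\frac{\Delta(\nu)^2}{(2\pi|\Lambda|\Gamma)^M\prod_a\operatorname{Im}v_a}\sum_\epsilon\prod_{a<b}|\bar u_a-u_b|^{-2}. \tag{30}$$

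It is positive almost everywhere in the allowed region, so the cutoff (25) is sharp. For $M=1$, it reduces to the familiar envelope $1/\big(\pi\sqrt{\alpha^2-l_1^2}\big)$ of $J_{l_1}^2(\alpha)$.

## 5. SBEA IN THE BUNKIN–FEDOROV RANGE

Here $g\ne0$ and $M=N$. Eliminating $l_0$ from (25) and setting $x=1/\lambda$, we find that the photon numbers $n_1,\dots,n_N$ are allowed precisely when

$$m^2|g|^2+\sum_{k=1}^N\Big[\frac{\Lambda^2\eta_k^2}{(1-x\delta_k\omega_k)^2}+\frac{2\Lambda n_k\omega_k}{1-x\delta_k\omega_k}\Big]\ge0\quad\text{for all real }x. \tag{31}$$

For a given channel and scattering direction, $g$ and $\Lambda$ are fixed by (4) and (23).

For one wave, (31) is equivalent to $|n_1|\le\gamma_1$. For several waves, it replaces the estimate $|n_k|\lesssim\gamma_k$ of [5] by an exact condition that couples all the photon numbers. For two waves, $I$ is a $2\times2$ determinant and $P$ is a quartic.

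For $N\ge3$, apply (21) to three physical waves and the auxiliary wave. Let $I_k$ and $I_{kj}$ denote $I$ with the indicated indices $l_k=\delta_kn_k$ raised by one. The phases in (12) cancel, and we obtain

$$\nu_3(\nu_1-\nu_2)\,I_{12}I_3+\nu_1(\nu_2-\nu_3)\,I_{23}I_1+\nu_2(\nu_3-\nu_1)\,I_{13}I_2=0. \tag{32}$$

This identity is exact when all six functions have the same $g$ and $\Lambda$.

For moderately strong fields, the dependence of $g$ and $\Lambda$ on the photon numbers is neglected and $d\sigma^{(n)}=|I|^2d\sigma_{\rm Mott}$ [5]. In that approximation, (32) relates six partial cross sections. The three terms have a common phase up to sign, so the modulus of one equals the sum of the moduli of the other two. Only the frequencies and helicities enter the coefficients.

## 6. SBEA IN THE INTERFERENCE RANGE

At $g=0$, the determinants have order $N-1$. Put $\mu=\sum_k\delta_kn_k$ and $a_i=|p_{i\perp}|/\kappa_i$. Then $|w|=a_i|q_z|$, and at most one of $I$, $I^+$, $I^-$ is nonzero in any channel. Equations (10) and (22) give, at any intensity,

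$$H=\begin{cases}\Big[4\kappa_i\kappa_f(1+a_i^2)^2+\dfrac{m^2a_i^2q_z^2}{\kappa_i\kappa_f}\Big]\mathcal J_l^2,&\mu=0,\\[2mm] \dfrac{m^2a_i^2(\kappa_i^2+\kappa_f^2)}{2\kappa_i\kappa_f}\,(\mathcal J_l^\pm)^2,&\mu=\pm1,\\[2mm] 0,&|\mu|\ge2.\end{cases} \tag{33}$$

The rule $\mu=0$ of [5] is thus exact for the function $I$. The cross section also contains the channels $\mu=\pm1$, unless the electron is incident along the $z$-axis. At fixed arguments, $\sum_l\mathcal J_l^2=1$ and $\sum_l(\mathcal J_l^\pm)^2=\sum_k\eta_k^2$. The additional channels are therefore weak for $\eta_k\ll1$, but must be kept for $\eta_k\sim1$.

The passage between the two ranges can also be described exactly. Under a common shift $\psi$ of $\theta_1,\dots,\theta_N$, only the terms with $k=0$ in (7) change. Their sum is a sinusoid in $\psi$ with amplitude $|\sum_k\delta_k\gamma_ke^{i\theta_k}|$. Projecting on a given $\mu$ and applying Parseval's identity at fixed $g$ and $\Lambda$, we find

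$$\sum_{n:\ \sum\delta_kn_k=\mu}|I|^2=\Big\langle J_\mu^2\Big(\Big|\sum_{k=1}^N\gamma_ke^{i\theta_k}\Big|\Big)\Big\rangle. \tag{34}$$

The interference parameters drop out. The mean of $\mu^2$ is $\frac12\sum_k\gamma_k^2$, which also bounds the total weight of the channels with $\mu\ne0$.

Finally, (30) determines the enhancement of individual lines. At low frequencies and fixed intensities, the smoothed strength scales as $\omega^{N}$ in the Bunkin–Fedorov range and as $\omega^{N-1}$ in the interference range. When all multiphoton parameters are large and comparable, the gain is therefore a single power of these parameters, whatever the number of waves. The larger gain $\gamma_1\cdots\gamma_N$ estimated in [5] corresponds to interference parameters of order unity.

## 7. CONCLUSION

For $N$ copropagating circularly polarized waves, with the nucleus treated in the first Born approximation, we have established the following.

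(1) The multiphoton functions equal the determinants (18), of order $N$ in the Bunkin–Fedorov range and $N-1$ in the interference range. Three of them give the full cross section (22). No restriction on the intensities is needed.

(2) Neighboring functions satisfy the Hirota–Miwa equation (21), whose coefficients involve only the signed frequencies.

(3) The allowed photon numbers form the convex region (25). Outside it the amplitude obeys the exponential bound (26). Inside it the asymptotic amplitude and mean line strength are given by (29) and (30), except where $P$ has a multiple zero or drops in degree. The determinant formula remains valid at those points.

(4) In the interference range, only channels with $\sum\delta_kn_k=0,\pm1$ occur, with the strengths (33).
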